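\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U_\infty}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nm}[2]{\|#1\|_{#2(\cdot)}}

\allowdisplaybreaks

\begin{document}
\title[A short proof of Lerner's criterion]
{A short proof of Lerner's criterion for the maximal operator on variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner proved that, for $1<p_-\le p_+<\infty$, the Hardy--Littlewood maximal operator is bounded on $L^{p(\cdot)}(\R^n)$ exactly when $p(\cdot)\in A_{p(\cdot)}\cap\U$. We give a direct and elementary proof. It rests on reading the kernel of the $\U$ condition as the remainder in a three-term Young inequality. Diening's characterization by averaging operators, on which the original proof depends, is not used and is obtained along the way.
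\end{abstract}

\maketitle

\section{Introduction}
Fix a measurable exponent $p(\cdot)$ on $\R^n$ whose essential infimum $p_-$ and essential supremum $p_+$ satisfy $1<p_-\le p_+<\infty$, and put $p':=p/(p-1)$. The modular and the norm of the space $L^{p(\cdot)}$ are
$$\rho_p(f):=\int_{\R^n}|f(x)|^{p(x)}dx,\qquad \nm fp:=\inf\{t>0:\rho_p(f/t)\le1\}.$$
Cubes have sides parallel to the axes, and their boundaries are disregarded. With $\av f_Q:=\frac1{|Q|}\int_Qf$, the Hardy--Littlewood maximal function is
$$Mf(x):=\sup_{Q\ni x}\av{|f|}_Q.$$
We write $p(\cdot)\in\mathcal P$ when $M$ is bounded on $L^{p(\cdot)}$. Our aim is a simple proof of the description of $\mathcal P$ found by Lerner \cite{L}.

\subsection{Background}
For the classical sufficient conditions and their history, see \cite{CUF,DHHR}. Lerner's description involves two conditions.

\begin{definition}
The class $A_{p(\cdot)}$ consists of the exponents for which
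$$\nm{\chi_Q}p\nm{\chi_Q}{p'}\le C_0|Q|$$
with a constant $C_0\ge1$ independent of the cube $Q$.
\end{definition}

\begin{definition}\label{defU}
For $\la,\tau\in(0,1)$ let
$$F_{\la,\tau}(x,y):=\big(\tau^{p(y)}\la^{p(x)(p(y)-1)}\big)^{\frac1{p(x)-p(y)}}\quad\text{if }p(x)>p(y),$$
and $F_{\la,\tau}(x,y):=0$ otherwise. For $r>1$ and a cube $Q$ let
$$U_{Q,r}(\la,\tau):=\frac1{|Q|}\inf_{\substack{E\subset Q,\ |E|=\la|Q|\\ G\subset Q,\ |G|=\tau|Q|}}\int_{Q\setminus G}\int_{Q\setminus E}F_{\la,\tau}(x,y)^{1/r}dx\,dy.$$
The class $\U$ consists of the exponents for which one can find $r>1$, $\ga\in(0,1/2)$ and $C>0$ with
$$\sum_{Q\in\F}U_{Q,r}(\la,\tau)\le C\qquad(0<\la,\tau<\ga)$$
for all finite families $\F$ of pairwise disjoint cubes.
\end{definition}

For a family $\F$ of pairwise disjoint cubes, set $A_\F f:=\sum_{Q\in\F}\av f_Q\chi_Q$.

\begin{theorem}\label{main}
For $1<p_-\le p_+<\infty$ the following are equivalent:
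\begin{enumerate}
\item[(i)] $p(\cdot)\in\mathcal P$;
\item[(ii)] the operators $A_\F$ are bounded on $L^{p(\cdot)}$ uniformly in $\F$;
\item[(iii)] $p(\cdot)\in A_{p(\cdot)}\cap\U$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is due to Diening \cite[Th.~8.1]{D}. The equivalence of (i) and (iii) is Lerner's criterion \cite[Th.~1.12]{L}. Its proof in \cite{L} passes through a chain of intermediate characterizations and a computation with iterated rearrangements. It also imports four results: Diening's equivalence, a reverse H\"older inequality for families of cubes, the self-improvement of the boundedness of $M$ (all three from \cite{D}), and a local maximal estimate from \cite{L10}.

Shalukhina \cite{S} has recently found a much shorter proof of Diening's equivalence, including the reverse H\"older inequality. Combining \cite{S} with \cite{L} gives the simplest earlier proof of Lerner's criterion that we know of; it leaves the chain in \cite{L} as it is. Other descriptions of $\mathcal P$, in terms different from $\U$, appear in \cite{GOR,LA,LI}.

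\subsection{Our contribution}
Since $|A_\F f|\le Mf$, (i) implies (ii). We prove (ii)$\Rightarrow$(iii)$\Rightarrow$(i) directly, so that a single argument gives both Diening's and Lerner's theorems. There are no intermediate characterizations and no iterated rearrangements, and none of the four imported results is assumed. From the theory of $L^{p(\cdot)}$ we take only H\"older's inequality and the relation between norm and modular. The other tools are the Calder\'on--Zygmund decomposition, the reduction of $M$ to dyadic maximal operators, and the maximal theorem for constant exponents.

The new part is the treatment of $\U$ in Lemmas \ref{young}, \ref{test} and \ref{small}. The two remaining lemmas are versions of known estimates. They are proved in full, and their sources are indicated where they occur.

Section \ref{sketch} outlines the argument. Section \ref{prelim} contains the Young inequality, Section \ref{inter} draws the consequences of each hypothesis, and Section \ref{final} assembles the proof.

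\section{A sketch of the proof}\label{sketch}
When $p(x)>p(y)$, the numbers $1/p(x)$ and $1/p'(y)$ add up to less than one. Young's inequality for a product $uv$ then needs a third term, and it takes the form
\begin{equation}\label{basic}
uv\le\frac{u^{p(x)}}\tau+\frac{v^{p'(y)}}\la+F_{\la,\tau}(x,y).
\end{equation}
Sufficiency of $\U$ comes from integrating this inequality. Necessity comes from testing on the values of $u$ and $v$ which balance its terms.

\vskip2mm\noindent
{\bf Step 1.} Under (ii), the integral $\int(A_\F f)g$ gains a power of $\la\tau$ if $f$ and $g$ occupy fractions $\la$ and $\tau$ of each cube (Lemma \ref{gain}). This produces the number $r>1$.

\vskip2mm\noindent
{\bf Step 2.} We place $f$ where $p(\cdot)$ is largest and $g$ where it is smallest, with balanced heights. Step 1 then bounds $F_{\la,\tau}^{1/r}$ off these two sets (Lemma \ref{test}), and a geometric series gives $\U$.

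\vskip2mm\noindent
{\bf Step 3.} Under (iii), we decompose the maximal function into levels. At levels below one, an integrated form of \eqref{basic} leaves an error that decays like a power of the level (Lemma \ref{small}). The errors can therefore be summed over all these levels, which is why Diening's theorem is not needed.

\vskip2mm\noindent
{\bf Step 4.} The levels above one require only $A_{p(\cdot)}$, through an inequality of Jensen type (Lemma \ref{jensen}).

\section{Norms and Young's inequality}\label{prelim}
After a change on a null set, $p_-\le p(x)\le p_+$ for every $x$. Throughout,
$$P:=\max\big(p_+,(p')_+\big),\qquad a:=2^{n+1}.$$
Constants $C$ depend only on $n$, $p_-$, $p_+$ and the constants in the hypothesis being used.

\subsection{Norms and modulars}
Let $q$ be $p$ or $p'$. If $0<\nm fq<\infty$, then $\rho_q(f/\nm fq)=1$. Hence
\begin{equation}\label{mod}
\rho_q(f)\ \text{ lies between }\ \nm fq\ \text{ and }\ \nm fq^P,
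\end{equation}
and
\begin{equation}\label{dual}
g:=\big(|f|/\nm fq\big)^{q-1}\quad\text{satisfies}\quad \nm g{q'}=1,\quad\int|f|g=\nm fq.
\end{equation}
H\"older's inequality reads $\int|fg|\le2\nm fq\nm g{q'}$. For these facts see \cite[Ch.~3]{DHHR}.

\subsection{The function $F_{\la,\tau}$}
Suppose that $p(x)>p(y)$, and put $\theta:=\frac1{p(y)}-\frac1{p(x)}>0$. Definition \ref{defU} gives
\begin{equation}\label{id}
\frac1{p(x)}+\frac1{p'(y)}+\theta=1,\qquad F_{\la,\tau}(x,y)^\theta=\tau^{1/p(x)}\la^{1/p'(y)}.
\end{equation}
In particular, $0\le F_{\la,\tau}\le1$, and $F_{\la,\tau}$ is non-decreasing in $\la$ and in $\tau$. Replacing $F_{\la,\tau}$ by $F_{\la,\tau}^{1/r}$ in \eqref{basic} gains a small factor.

\begin{lemma}\label{young}
Let $r>1$ and $\delta:=(1-1/r)/P$. For all $x,y\in\R^n$, $\la,\tau\in(0,1)$, $u\ge0$ and $0\le v\le1$,
$$uv\le(\la\tau)^\delta\Big(\frac{u^{p(x)}}\tau+\frac{v^{p'(y)}}\la+F_{\la,\tau}(x,y)^{1/r}\Big).$$
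\end{lemma}

\begin{proof}
The sum in parentheses dominates every weighted geometric mean of its terms. If $p(x)>p(y)$, the weights in \eqref{id} show that it is at least
$$uv\big(\tau^{1/p(x)}\la^{1/p'(y)}\big)^{1/r-1}\ge uv(\la\tau)^{-\delta}.$$
If $p(x)\le p(y)$, then $v^{p'(y)}\ge v^{p'(x)}$. The weights $1/p(x)$ and $1/p'(x)$ now give the lower bound $uv\,\tau^{-1/p(x)}\la^{-1/p'(x)}\ge uv(\la\tau)^{-\delta}$.
\end{proof}

\section{Intermediate estimates}\label{inter}
In this section $\F$ denotes an arbitrary finite family of pairwise disjoint cubes.

\subsection{The averaging condition}\label{aver}
Assume (ii) throughout this subsection. We have
$$\int(A_\F f)g=\sum_{Q\in\F}|Q|\av f_Q\av g_Q=\int f(A_\F g).$$
By \eqref{dual} and H\"older's inequality, there is therefore $K\ge1$ such that every $A_\F$ has norm at most $K$ on both $L^{p(\cdot)}$ and $L^{p'(\cdot)}$. Monotone convergence extends this to countable families.

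The iteration in the next proof is Diening's \cite[Lemma 5.5]{D}, essentially in the form given in \cite[Lemma 3.1, Step 1]{S}.

\begin{lemma}\label{gain}
There are $C_1>0$ and $\e\in(0,1)$ with the following property. Let $\la,\tau\in(0,1)$, and let $f,g\ge0$ satisfy $\nm fp\le1$, $\nm g{p'}\le1$ and
$$|Q\cap\{f>0\}|\le\la|Q|,\qquad|Q\cap\{g>0\}|\le\tau|Q|\qquad(Q\in\F).$$
Then
$$\sum_{Q\in\F}|Q|\av f_Q\av g_Q\le C_1(\la\tau)^{2\e}.$$
\end{lemma}

\begin{proof}
Put $h:=A_\F f$. For $0<t\le1$ let $\omega(t)$ be the supremum of $\nm{h\chi_G}p$ over the sets $G\subset\bigcup_{Q\in\F}Q$ with $|G\cap Q|\le t|Q|$ for all $Q\in\F$. Clearly $\omega(t)\le K$.

Take such a set $G$ with $t\le1/a$ and $\nm{h\chi_G}p>0$. Apply the Calder\'on--Zygmund decomposition to $\chi_G$ at height $1/a$ in each $Q\in\F$. It gives a family $\mathcal R$ of pairwise disjoint subcubes with
$$|R|/a<|G\cap R|\le|R|/2\qquad(R\in\mathcal R),$$
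whose union $G'$ contains almost all of $G$. The first inequality gives $|G'\cap Q|\le at|Q|$. The function $H:=h\chi_{G'}/\nm{h\chi_{G'}}p$ is constant on each $R$, so the second gives $H\le2A_{\mathcal R}(H\chi_{G'\setminus G})$. Thus $\nm{H\chi_{G'\setminus G}}p\ge1/(2K)$, and by \eqref{mod},
$$\nm{H\chi_G}p^P\le\rho_p(H\chi_G)=1-\rho_p(H\chi_{G'\setminus G})\le1-(2K)^{-P}=:\eta^P.$$
Hence $\omega(t)\le\eta\,\omega(at)$ for $t\le1/a$, where $0<\eta<1$. Iteration yields $\omega(t)\le Ct^{4\e}$ on $(0,1]$, with $\e\in(0,1)$ depending only on $\eta$ and $n$.

By H\"older's inequality, the sum in the lemma is $\int hg\le2\omega(\tau)\le C\tau^{4\e}$. Exchanging the roles of $(f,p,\la)$ and $(g,p',\tau)$, we see that it is also at most $C\la^{4\e}$. Take the geometric mean of the two bounds.
\end{proof}

Define $r>1$ and choose $\ga\in(0,1/2)$ so that
\begin{equation}\label{par}
1/r=1-\e,\qquad C_1\ga^{2\e}<1.
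\end{equation}
For each cube $Q$ and $0<t\le\ga$, choose subsets $E_Q(t),G_Q(t)\subset Q$ of measure $t|Q|$ on which $p(\cdot)$ is largest and smallest, as in \cite[Section 5]{L}:
$$\inf_{E_Q(t)}p\ge\sup_{Q\setminus E_Q(t)}p,\qquad \sup_{G_Q(t)}p\le\inf_{Q\setminus G_Q(t)}p.$$
For instance, $E_Q(t)$ lies between $Q\cap\{p>c\}$ and $Q\cap\{p\ge c\}$ for a suitable $c$. Put
$$\Phi_Q(\la,\tau):=\sup\big\{F_{\la,\tau}(x,y)^{1/r}:x\in Q\setminus E_Q(\la),\ y\in Q\setminus G_Q(\tau)\big\}.$$

The following lemma plays the part of \cite[Lemma 4.8]{L}. A rescaling replaces the selection of a maximal subfamily used there.

\begin{lemma}\label{test}
For $0<\la,\tau\le\ga$,
$$\sum_{Q\in\F}|Q|\Phi_Q(\la,\tau)\le(\la\tau)^{-1/r}.$$
\end{lemma}

\begin{proof}
Suppose not. Discard the cubes with $\Phi_Q(\la,\tau)=0$, take points where the suprema are nearly attained, and scale the values down. This gives $x_Q\in Q\setminus E_Q(\la)$, $y_Q\in Q\setminus G_Q(\tau)$ and numbers $w_Q$ with
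$$0<w_Q\le F_{\la,\tau}(x_Q,y_Q)^{1/r}\le1,\qquad\sum_{Q\in\F}|Q|w_Q=(\la\tau)^{-1/r}.$$
Define
$$f:=\sum_{Q\in\F}(\tau^{1/r}w_Q)^{1/p(\cdot)}\chi_{E_Q(\la)},\qquad g:=\sum_{Q\in\F}(\la^{1/r}w_Q)^{1/p'(\cdot)}\chi_{G_Q(\tau)}.$$
Then $\rho_p(f)=\la^\e\le1$ and $\rho_{p'}(g)=\tau^\e\le1$. We have $p\ge p(x_Q)$ on $E_Q(\la)$ and $p'\ge p'(y_Q)$ on $G_Q(\tau)$. So \eqref{id}, applied at $(x_Q,y_Q)$, gives
\begin{align*}
\av f_Q\av g_Q&\ge\la\tau\,(\tau^{1/r}w_Q)^{1/p(x_Q)}(\la^{1/r}w_Q)^{1/p'(y_Q)}\\
&=\la\tau\,F_{\la,\tau}(x_Q,y_Q)^{\theta/r}w_Q^{1-\theta}\ge\la\tau\,w_Q.
\end{align*}
Multiply by $|Q|$ and sum. Lemma \ref{gain} yields $(\la\tau)^\e\le C_1(\la\tau)^{2\e}$, which contradicts \eqref{par}.
\end{proof}

\subsection{The $\U$ condition}
Errors that are summable over disjoint cubes were used in \cite{D}, \cite[Lemma 5.2]{L17} and \cite[Th.~4.1]{S}; the last of these also carries a power of the average, as ours does. Here the error is an explicit sum of the quantities $U_{Q,r}$. Averages are recovered from rearrangements as in \cite[Th.~4.2]{L}.

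\begin{lemma}\label{small}
Let $p(\cdot)\in\U$. There are $\beta\in(0,1)$ and numbers $b(Q)\ge0$ such that $\sum_{Q\in\F}b(Q)\le C$ for all $\F$, and
$$|Q|\av f_Q\av g_Q\le C|Q|\av{f^{\beta p}+g^{\beta p'}}_Q^{1/\beta}+C\av f_Q^{1-\beta}b(Q)$$
for all cubes $Q$, all bounded $f\ge0$ and all $0\le g\le1$.
\end{lemma}

\begin{proof}
Take $r,\ga$ from Definition \ref{defU} and $\delta$ from Lemma \ref{young}. Set $\beta:=1-\delta/2$, $\Lambda:=\{2^{-i}\ga:i\ge1\}$ and
$$b(Q):=\sum_{\la,\tau\in\Lambda}(\la\tau)^{\delta/2}U_{Q,r}(\la,\tau).$$
The bound for $\sum_{Q\in\F}b(Q)$ is immediate from $\U$.

Fix $Q$ and write $m:=\av{f^{\beta p}+g^{\beta p'}}_Q$. Let $f^*$ be the non-increasing rearrangement of $f|_Q$ with respect to the measure $dx/|Q|$. Thus $\int_0^1f^*=\av f_Q$, and $f\ge f^*(t)$ on a subset of $Q$ of measure $t|Q|$. The intervals $(2\la,4\la]$, $\la\in\Lambda$, partition $(0,2\ga]$, and so
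\begin{equation}\label{quant}
\ga\av f_Q\le\frac12\int_0^{2\ga}f^*\le\sum_{\la\in\Lambda}\la f^*(2\la).
\end{equation}
The same applies to $g$.

Let $\la,\tau\in\Lambda$, and let $E,G\subset Q$ have measures $\la|Q|$ and $\tau|Q|$. There is a set $X\subset Q\setminus E$ of measure $\la|Q|$ on which $f\ge f^*(2\la)$, and a set $Y\subset Q\setminus G$ of measure $\tau|Q|$ on which $g\ge g^*(2\tau)$. Apply Lemma \ref{young} with $u=f(x)^\beta$ and $v=g(y)^\beta$, integrate over $X\times Y$, and divide by $|Q|^2$. Enlarging the domains on the right and taking the infimum over $E$ and $G$, we get
$$\la\tau\big(f^*(2\la)g^*(2\tau)\big)^\beta\le(\la\tau)^\delta\Big(m+\frac{U_{Q,r}(\la,\tau)}{|Q|}\Big).$$
Multiply by $(\la\tau)^{\beta-1}=(\la\tau)^{-\delta/2}$ and sum. By \eqref{quant} and the subadditivity of $t\mapsto t^\beta$, the number $z:=\av f_Q\av g_Q$ satisfies
$$(\ga^2z)^\beta\le\sum_{\la,\tau\in\Lambda}\big(\la f^*(2\la)\,\tau g^*(2\tau)\big)^\beta\le Cm+\frac{b(Q)}{|Q|}.$$
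Hence either $z\le Cm^{1/\beta}$ or $z\le Cz^{1-\beta}b(Q)/|Q|$. Since $z\le\av f_Q$, the lemma follows.
\end{proof}

\subsection{The $A_{p(\cdot)}$ condition}
The next inequality is a version of those of Kopaliani \cite[Lemma 2.4]{K} and Lerner \cite[Lemma 3.1]{L10}. We interpolate between two normalizations of $g$; a similar interpolation appears in \cite[Section 3]{GOR}.

\begin{lemma}\label{jensen}
Let $p(\cdot)\in A_{p(\cdot)}$ and $N\ge1$. If $g\ge0$ and $\int_Qg^{p'}\le N$, then
$$\int_Q\av g_Q^{p'(x)}dx\le CN^P\int_Q\big(1+g^{p'}\big).$$
\end{lemma}

\begin{proof}
Replacing $g$ by $g/N$, we may take $N=1$. Put $m:=\av{g^{p'}}_Q$. If $m\le1$, then $\av g_Q\le\av{1+g^{p'}}_Q\le2$, and the claim is clear.

Otherwise $1<m\le1/|Q|$, so $m=|Q|^{-\alpha}$ for some $\alpha\in(0,1]$. Then $g=g_0^{1-\alpha}g_1^\alpha$, where
$$g_0:=m^{-1/p'(\cdot)}g,\qquad g_1:=(m|Q|)^{-1/p'(\cdot)}g.$$
Since $\av{g_0^{p'}}_Q=1$, we have $\av{g_0}_Q\le2$. Since $\int_Qg_1^{p'}=1$, we have
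$$\av{g_1}_Q\le2\nm{\chi_Q}p/|Q|\le2C_0T,\qquad\text{where }T:=1/\nm{\chi_Q}{p'}.$$
The classical H\"older inequality gives $\av g_Q\le\av{g_0}_Q^{1-\alpha}\av{g_1}_Q^\alpha\le2C_0T^\alpha$. Finally $\int_QT^{p'}=1$, so by the concavity of $t\mapsto t^\alpha$,
$$\frac1{|Q|}\int_Q\av g_Q^{p'(x)}dx\le C\av{T^{\alpha p'}}_Q\le C\av{T^{p'}}_Q^\alpha=C|Q|^{-\alpha}=Cm.$$
This is the required bound.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}
We have already noted that (i) implies (ii).

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}]
Given a cube $Q$, use \eqref{dual} to find $f\ge0$ with $\nm fp=1$ and $\int_Qf=\nm{\chi_Q}{p'}$. The inequality $\nm{A_{\{Q\}}f}p\le K$ is then the $A_{p(\cdot)}$ condition.

We verify $\U$ with $r$ and $\ga$ from \eqref{par}. Extend the notation of Section \ref{aver} by $E_Q(t)=G_Q(t):=Q$ for $t>\ga$. Both sets now have measure at most $t|Q|/\ga$ for every $t>0$.

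Fix $0<\la,\tau<\ga$. Let $t$ run over those of the numbers $\la,2\la,4\la,\dots$ that do not exceed $\ga$, and let $s$ do the same for $\tau$. The sets
$$\big(E_Q(2t)\setminus E_Q(t)\big)\times\big(G_Q(2s)\setminus G_Q(s)\big)$$
cover $(Q\setminus E_Q(\la))\times(Q\setminus G_Q(\tau))$. Each has measure at most $4\ga^{-2}ts|Q|^2$, and on it $F_{\la,\tau}^{1/r}\le F_{t,s}^{1/r}\le\Phi_Q(t,s)$. By Lemma \ref{test},
\begin{align*}
\sum_{Q\in\F}U_{Q,r}(\la,\tau)&\le\frac4{\ga^2}\sum_{t,s}ts\sum_{Q\in\F}|Q|\Phi_Q(t,s)\\
&\le\frac4{\ga^2}\sum_{t,s}(ts)^\e\le\frac4{\ga^2(1-2^{-\e})^2}
\end{align*}
for every finite family $\F$ of pairwise disjoint cubes.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)}]
There are $3^n$ dyadic lattices such that $M$ is pointwise at most a dimensional constant times the sum of their maximal operators (see \cite[Section 3]{LN}). Let $M^d$ be one of these operators. By monotone convergence, it is enough to prove $\nm{M^df}p\le C$ for bounded, compactly supported $f\ge0$ with $\rho_p(f)\le1$.

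This norm is finite because $M^df\in L^{p_-}\cap L^\infty$, and we may assume that it is at least $1$. Put
$$g:=\big(M^df/\nm{M^df}p\big)^{p-1}.$$
Then $\rho_{p'}(g)=1$, and $g\le1$ wherever $M^df\le1$.

For $k\in\mathbb Z$, the set $\Omega_k:=\{M^df>a^k\}$ is the disjoint union of the family $\F_k$ of maximal dyadic cubes with $\av f_Q>a^k$. For $Q\in\F_k$, maximality gives $\av f_Q\le2^na^k$, and hence
$$|Q\cap\Omega_{k+1}|\le a^{-k-1}\int_Qf\le|Q|/2.$$
The sets $D_Q:=Q\setminus\Omega_{k+1}$ therefore satisfy $|Q|\le2|D_Q|$. They partition $\{M^df>0\}$, and $M^df\le a\av f_Q$ on $D_Q$. By \eqref{dual},
$$\nm{M^df}p=\int(M^df)g\le a\sum_{k\in\mathbb Z}\sum_{Q\in\F_k}|Q|\av f_Q\av{g\chi_{D_Q}}_Q=a(S_-+S_+),$$
where $S_-$ collects the terms with $k<0$ and $S_+$ those with $k\ge0$.

\vskip2mm\noindent
{\it The sum $S_-$.} For $k<0$ and $Q\in\F_k$ we have $g\chi_{D_Q}\le1$, so Lemma \ref{small} applies to $f$ and $g\chi_{D_Q}$. The function $\varphi:=f^{\beta p}+g^{\beta p'}$ has norm at most $2$ in $L^{1/\beta}$, and $M$ is bounded on this space. Therefore
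\begin{align*}
S_-&\le C\sum_{k<0}\sum_{Q\in\F_k}\Big(|D_Q|\av\varphi_Q^{1/\beta}+a^{k(1-\beta)}b(Q)\Big)\\
&\le C\int(M\varphi)^{1/\beta}+C\sum_{k<0}a^{k(1-\beta)}\le C.
\end{align*}

\vskip2mm\noindent
{\it The sum $S_+$.} Young's inequality gives $f\le f^p+1-1/P$. Together with $|\Omega_0|\le\int_{\Omega_0}f<\infty$, this shows that $|\Omega_0|\le P$. For $k\ge0$ and $Q\in\F_k$ put
$$c_Q:=\max\big(1,\av{g\chi_{D_Q}}_Q\big),\qquad\mu_Q(E):=\int_{E\cap Q}c_Q^{p'(x)}dx.$$
Lemma \ref{jensen}, applied to $g\chi_{D_Q}$, gives $\mu_Q(Q)\le C\int_{D_Q}(1+g^{p'})$. Hence
\begin{equation}\label{total}
\sum_{k\ge0}\sum_{Q\in\F_k}\mu_Q(Q)\le C(|\Omega_0|+1)\le N
\end{equation}
with a constant $N\ge1$ independent of $f$.

Next we check that $\mu_Q$ has an $A_\infty$ property (compare \cite[Lemma 5.3]{ADK}). Let $Q\in\F_k$, $k\ge0$, and let $R\in\F_i$ with $i\ge k$ and $R\subset Q$. The function $c_Q\chi_{D_R}$ has modular $\mu_Q(D_R)\le N$, and its average over $R$ is at least $c_Q/2$. Also $|R|\le2|D_R|\le2\mu_Q(D_R)$, since $c_Q\ge1$. Lemma \ref{jensen} on the cube $R$ gives
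$$\mu_Q(R)\le C\big(|R|+\mu_Q(D_R)\big)\le C\mu_Q(D_R).$$
Thus $\mu_Q(R\cap\Omega_{i+1})\le\kappa\mu_Q(R)$ with a fixed $\kappa\in(0,1)$. Summing over $R$ and iterating in $i$, we obtain
\begin{equation}\label{decay}
\mu_Q(\Omega_{k+j})\le\kappa^j\mu_Q(Q)\qquad(j\ge0).
\end{equation}

For $j\ge0$ define
$$h_j:=\sum_{k\ge0}\sum_{Q\in\F_k}c_Q\chi_{Q\cap(\Omega_{k+j}\setminus\Omega_{k+j+1})}.$$
The terms of $h_j$ have disjoint supports. So \eqref{total} and \eqref{decay} give $\rho_{p'}(h_j)\le N\kappa^j$, and \eqref{mod}, applied to $h_j/N$, gives $\nm{h_j}{p'}\le N\kappa^{j/P}$. By H\"older's inequality,
$$S_+\le\sum_{k\ge0}\sum_{Q\in\F_k}c_Q\int_Qf=\sum_{j\ge0}\int fh_j\le2N\sum_{j\ge0}\kappa^{j/P}\le C.$$
Both sums are bounded independently of $f$, and (i) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK} D. Adamadze, L. Diening and T. Kopaliani, \emph{Maximal operator on variable exponent spaces}, arXiv:2502.10313.

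\bibitem{CUF} D. Cruz-Uribe and A. Fiorenza, \emph{Variable Lebesgue spaces. Foundations and harmonic analysis}, Birkh\"auser/Springer, Heidelberg, 2013.

\bibitem{D} L. Diening, \emph{Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces}, Bull. Sci. Math. \textbf{129} (2005), no.~8, 657--700.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev spaces with variable exponents}, Lecture Notes in Math. 2017, Springer, Heidelberg, 2011.

\bibitem{GOR} F. Gon\c{c}alves, T. Oikari and T. Roberts, \emph{An $A_1$ characterization of the boundedness of the maximal function on weighted variable Lebesgue spaces}, arXiv:2611.33058.

\bibitem{K} T. Kopaliani, \emph{Infimal convolution and Muckenhoupt $A_{p(\cdot)}$ condition in variable $L^p$ spaces}, Arch. Math. (Basel) \textbf{89} (2007), no.~2, 185--192.

\bibitem{L10} A.K. Lerner, \emph{On some questions related to the maximal operator on variable $L^p$ spaces}, Trans. Amer. Math. Soc. \textbf{362} (2010), no.~8, 4229--4242.

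\bibitem{L17} A.K. Lerner, \emph{On a dual property of the maximal operator on weighted variable $L^p$ spaces}, arXiv:1509.07664.

\bibitem{L} A.K. Lerner, \emph{A boundedness criterion for the maximal operator on variable Lebesgue spaces}, arXiv:2302.02475.

\bibitem{LA} A.K. Lerner, \emph{The maximal operator on variable Lebesgue spaces: an $\mathcal A_\infty$-characterization}, arXiv:2603.09388.

\bibitem{LI} A.K. Lerner, \emph{An integral test for the maximal operator on variable Lebesgue spaces}, arXiv:2611.39868.

\bibitem{LN} A.K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. \textbf{37} (2019), no.~3, 225--265.

\bibitem{S} A. Shalukhina, \emph{A short route to Diening's averaging criterion in spaces of homogeneous type}, arXiv:2611.15808.

\end{thebibliography}

\end{document}
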